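\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ve}{\varepsilon}

\title{Uniqueness of Pitchforks and Helicoids by Bending}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that pitchfork and helicoid translators in $\R^3$ are
determined by their width, a theorem of Mart\'in, S\'aez, Tsiamis, and White.
We bend one of two competing graphs so that their domains overlap in a bounded
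region. One argument then covers both families, and it needs no information
about the ends of the surfaces.
\end{abstract}

\maketitle

\section{Introduction}

A translator is a surface in $\R^3$ that moves with constant velocity under the
mean curvature flow. We take the velocity to be $-\ee_3$, so that
$\vec H=-\ee_3^{\perp}$. For the graph of a function $u$, this equation reads
\begin{equation}\label{eq:translator}
 a^{jk}(Du)\,D_{jk}u=-1,\qquad a^{jk}(s)=\delta_{jk}-\frac{s_js_k}{1+|s|^2}.
\end{equation}

For every $w>0$, Hoffman, Mart\'in, and White \cite{HMW22a} constructed a
solution of \eqref{eq:translator} on a strip of width $w$ whose boundary values
are infinite and change sign. Schwarz reflection extends its graph to a
complete translator, called a \emph{helicoid} if $w<\pi$ and a
\emph{pitchfork} if $w\ge\pi$. These are two of the families in the
classification of semigraphical translators \cite{HMW22b}. The construction
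passes to a subsequence, and it left the following open.

\begin{conjecture}[\cite{HMW22a,HMW22b}]\label{conj}
Two pitchforks, or two helicoids, of the same width differ by a vertical
translation.
\end{conjecture}

The conjecture was settled by Mart\'in, S\'aez, and Tsiamis \cite{MST23}. The
simplest proof we know of is in their later paper with White
\cite[\S\S2--4]{MSTW24}. Both proofs follow the scheme that was used for Scherk
translators in \cite[\S4]{HMW22a}: translate one graph until it is tangent to
the other, and exclude the tangency by a planar argument in the style of Rad\'o.
For Scherk translators the domains are bounded. On a strip, the level curves of
the difference of two solutions can escape to $x=\pm\infty$, and most of the
work goes into controlling them there. For this purpose \cite{MST23,MSTW24}
prove a rotational (or angular) maximum principle, and they quote from
\cite[\S\S11--12]{HMW22a} the convergence of the ends to vertical planes or
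tilted grim reapers. They also use the determination of the Gauss image in
\cite{HMW22a} and Morse--Rad\'o theory \cite{HMW23}.

We keep the scheme of \cite[\S4]{HMW22a}, but use none of these four tools.
Instead we get rid of the ends. We rotate the two ends of one strip through
small opposite angles and leave its middle fixed, so that it meets the other
strip in a bounded region. The bent function need not solve
\eqref{eq:translator} in the two transition bands, but this turns out to be
harmless (Lemma \ref{lem:reach}). We find the tangency by the inverse function
theorem near the $z$-axis. It is an ordinary saddle, so no structure theory for
level sets is needed.

Tilting a graph to make an overlap bounded is not a new idea. It is applied to
a grim reaper barrier in \cite[\S5]{MSTW24}, in a nonexistence proof inspired
by Chini \cite{Chi20}. The new step here is to tilt the two ends in opposite
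senses, which no rigid motion can do.

\subsection{Definitions and Preliminaries}

Let $\Omega_w=\R\times(0,w)$, and let $Z$ be the $z$-axis. The following
definition covers both families.

\begin{definition}\label{def:piece}
Let $w>0$ and $\hat x\in\R\cup\{+\infty\}$. Let $u:\Omega_w\to\R$ solve
\eqref{eq:translator} with boundary values
\[
 u(x,0)=\begin{cases}+\infty,&x<0,\\-\infty,&x>0,\end{cases}
 \qquad
 u(x,w)=\begin{cases}-\infty,&x<\hat x,\\+\infty,&x>\hat x.\end{cases}
\]
The \emph{vertices} of $u$ are $(0,0)$ and, if $\hat x$ is finite,
$(\hat x,w)$. They divide $\partial\Omega_w$ into open \emph{edges}. Let $M$ be
the union of the graph of $u$ and the vertical lines through the vertices. We
call $M$, or $u$, a \emph{fundamental piece of width $w$} if $M$ is a smooth
embedded surface whose boundary consists of these lines.
\end{definition}

Schwarz reflection of $M$ in its boundary lines gives a pitchfork if
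$\hat x=+\infty$ and a helicoid if $\hat x$ is finite. By
\cite[Theorems 11.1 and 12.1]{HMW22a}, there is a helicoid of each width
$w<\pi$ and a pitchfork of each width $w\ge\pi$.

Equation \eqref{eq:translator} is invariant under rigid motions of the plane
and under the addition of constants, and its solutions are real analytic. The
difference of two solutions satisfies a linear elliptic equation with no
zeroth-order term \cite[\S10.1]{GT01}. Hence, on a connected open set, \emph{a
difference of two solutions that has a local extremum is constant}. We call
this the maximum principle.

The only result on translators that we quote for uniqueness is the curvature
estimate \cite[Theorem A.3]{HMW22a}, in the following form. Suppose that the
closure $M$ of a translating graph over a convex open set is a smooth surface
with boundary, obtained by adding straight lines to the graph. Then
$|A(P)|\min\{1,r(P)\}\le C$. Here $A$ is the second fundamental form, $C$ is
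universal, and $r(P)$ is the supremum of the radii $r$ for which
$B(P,r)\cap\partial M$ is empty or a single segment. On a fundamental piece we
have $r(P)\ge w/2$, so $|A|$ is bounded.

We need two consequences of this bound. Facts of this kind are familiar from
\cite{HMW22a} and \cite[\S\S2--4]{HMW22b}; we include the proof. Let $\nu$ be
the upward unit normal of the graph, extended smoothly to $M$.

\begin{lemma}\label{lem:boundary}
Let $u$ be a fundamental piece.
\begin{enumerate}[\upshape(i)]
\item As $p$ tends to a point of an edge on which $u=-\infty$, the vector
$Du(p)/\sqrt{1+|Du(p)|^2}$ tends to the inward unit normal of that edge.
\item The Gauss map $\nu$ takes some open subset of $M$ diffeomorphically onto
a neighborhood of $\ee_1$ in the closed upper hemisphere.
\end{enumerate}
\end{lemma}

\begin{proof}
Geodesics of $M$ are space curves of curvature at most $\sup|A|$. Consider
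geodesic arcs of a fixed length whose initial points have bounded projections
to $\R^2$ and heights tending to $\pm\infty$. After vertical translation, a
subsequence converges in $C^1$. The limit lies over the closure of the edges on
which $u=\pm\infty$.

(i) Apply this to short geodesics leaving $(p,u(p))$ in arbitrary directions.
The limits lie in a plane $\{y=\mathrm{const}\}$, so
$|\langle\nu,\ee_2\rangle|\to1$. In particular $u_y$ has a fixed sign near the
boundary point, and the condition $u\to-\infty$ determines this sign.

(ii) Since $M\subset\{y\ge0\}$, the inward conormal along $Z$ is
$\eta=(\cos\theta,\sin\theta,0)$ for a smooth function
$\theta=\theta(z)\in[0,\pi]$. A geodesic leaving $Z$ in the direction $\eta$
cannot meet $\partial M$ again before length $\min\{w,1/\sup|A|\}$. The first
paragraph therefore shows that $\theta\to0$ as $z\to-\infty$ and
$\theta\to\pi$ as $z\to+\infty$.

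Along $Z$ we have $\nu=\sigma(\sin\theta,-\cos\theta,0)$ for a constant
$\sigma=\pm1$, so $d\nu(\ee_3)=\sigma\theta'\eta$. The function
$\nu_3=\langle\nu,\ee_3\rangle$ is positive in the interior of $M$, vanishes on
$Z$, and satisfies the Jacobi equation
$\Delta_M\nu_3-\langle\ee_3,\nabla\nu_3\rangle=-|A|^2\nu_3\le0$. Hopf's
boundary lemma and the symmetry of $d\nu$ give
\[
 0<\partial_\eta\nu_3=\langle d\nu(\eta),\ee_3\rangle
  =\langle\eta,d\nu(\ee_3)\rangle=\sigma\theta'.
\]
As $\theta$ runs from $0$ to $\pi$, this forces $\sigma=1$. At the point where
$\theta=\pi/2$ we thus have $\nu=\ee_1$ and $\det d\nu=-(\theta')^2\ne0$. Since
$\nu$ maps $Z$ into the equator and the interior of $M$ into the open upper
hemisphere, the inverse function theorem gives (ii).
\end{proof}

\section{Uniqueness of Pitchforks and Helicoids}

\subsection{Setup and proof technique}\label{sec:setup}

Throughout \S\S\ref{sec:setup}--\ref{sec:nodal}, $u_1$ and $u_2$ are
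fundamental pieces of the same width $w$ such that $u_1-u_2$ is not constant.
Their parameters $\hat x_1,\hat x_2\in\R\cup\{+\infty\}$ need not agree. We
first translate $u_1$ so that the difference has a saddle. We then bend $u_2$
and show that opposite sectors at the saddle can be joined without crossing the
zero set. This is impossible in the plane.

\begin{lemma}\label{lem:saddle}
There is a vector $\xi=(\xi_1,\xi_2)$ with $\xi_2\ne0$ such that
$p\mapsto u_2(p)-u_1(p+\xi)$ has a critical point $p_0$ with indefinite
Hessian.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:boundary}(ii), there are an open disk $G\subset\R^2$ and
smooth maps $\varphi_i:G\to\Omega_w$ with $Du_i(\varphi_i(s))=s$ for $i=1,2$.
Put
\[
 \xi(s)=\varphi_1(s)-\varphi_2(s),\qquad
 H_i(s)=D^2u_i(\varphi_i(s))=D\varphi_i(s)^{-1}.
\]
Then $D\xi=H_1^{-1}(H_2-H_1)H_2^{-1}$. By \eqref{eq:translator} we have
$a^{jk}(s)(H_2-H_1)_{jk}=0$. So at each $s$ the symmetric $2\times2$ matrix
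$H_2-H_1$ is either zero or indefinite, and in the second case it is
invertible.

Suppose that $H_1\equiv H_2$. Then $\xi$ is constant, and
$u_2-u_1(\cdot+\xi)$ has zero gradient on the open set $\varphi_2(G)$. By
analyticity it is constant on $\Omega_w\cap(\Omega_w-\xi)$. The boundary values
force first $\xi_2=0$ and then $\xi_1=0$. Hence $u_1-u_2$ is constant, contrary
to assumption.

Thus $H_2-H_1$ is indefinite on a nonempty open set. There $\xi$ is a local
diffeomorphism, so this set contains a point $s$ with $\xi_2(s)\ne0$. Take
$\xi=\xi(s)$ and $p_0=\varphi_2(s)$.
\end{proof}

After exchanging $u_1$ and $u_2$ if necessary, we have $0<\xi_2<w$. Put
$d=w-\xi_2\in(0,w)$ and
\[
 f(p)=u_1(p+\xi),\qquad g=u_2-f\quad\text{on }\Omega_d=\R\times(0,d).
\]
We add a constant to $u_1$ so that $g(p_0)=0$. Note that $f$ is smooth across
$\{y=0\}$ and $u_2$ is smooth across $\{y=d\}$. On $\{y=d\}$ we have
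$f=-\infty$ for $x<b$ and $f=+\infty$ for $x>b$, where
$b=\hat x_1-\xi_1\in\R\cup\{+\infty\}$.

\subsection{Bending translators}\label{sec:bending}

Fix $K>|x(p_0)|$, with $K>|b|$ if $b$ is finite. Let $\chi:\R\to[-1,1]$ be the
odd continuous function that is $0$ on $[0,K]$, affine on $[K,K+1]$, and $1$ on
$[K+1,\infty)$. Let $R_t$ be the counterclockwise rotation of the plane through
the angle $t$ about the origin $O$. For $\ve\in(0,\pi/2)$ so small that
$L:=d\cot\ve>K+1$, define
\begin{gather*}
 W_\ve=\{(x,y):x\tan(\ve\chi(x))<y<d\},\\
 g_\ve(p)=u_2\bigl(R_{-\ve\chi(x)}\,p\bigr)-f(p)
 \qquad\text{for }p=(x,y)\in W_\ve .
\end{gather*}
Since $x\chi(x)\ge0$, the set $W_\ve$ lies in $\Omega_d$. It is a bounded
Jordan domain, whose top and bottom meet at the corners $(\pm L,d)$; see Figure
\ref{fig:cap}. With $t=\ve\chi(x)$, the second coordinate of $R_{-t}\,p$ is
$y\cos t-x\sin t$. This lies in $(0,d)$ for $p\in W_\ve$, so $g_\ve$ is well
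defined and continuous. The function $g_\ve$ has the following properties.
\begin{enumerate}[(a)]
\item It equals $g$ where $|x|\le K$, and it converges to $g$ locally uniformly
in $\Omega_d$ as $\ve\to0$.
\item Outside the bands $B=\{K\le|x|\le K+1\}$, it is locally a difference of
two solutions of \eqref{eq:translator}.
\item Let $Q=(b,d)$ if $b$ is finite, and let $Q=(L,d)$ otherwise. The points
$O$ and $Q$ divide $\partial W_\ve$ into two open arcs $\Gamma^+$ and
$\Gamma^-$, where $\Gamma^+$ contains $(-L,d)$. Then $g_\ve\to\pm\infty$ at
each point of $\Gamma^\pm$.
\end{enumerate}
Properties (a) and (b) are immediate. For (c), note that a point
$(x,x\tan t)$ of the bottom is rotated to $(x/\cos t,0)$. So along the bottom
the first term of $g_\ve$ tends to $+\infty$ for $x<0$ and to $-\infty$ for
$x>0$. Along the top, the term $-f$ tends to $+\infty$ for $x<b$ and to
$-\infty$ for $x>b$. Away from the corners the other term stays finite, and at
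a corner different from $Q$ the two terms diverge with the same sign.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,font=\small]
 \begin{scope}
  \fill[gray!12] (-3,1.2)--(-1.3,0)--(1.3,0)--(3,1.2)--cycle;
  \draw[thick] (0,0)--(-1.3,0)--(-3,1.2)--(0.7,1.2);
  \draw[thick,dashed] (0,0)--(1.3,0)--(3,1.2)--(0.7,1.2);
  \fill (0,0) circle (1.6pt) node[below] {$O$};
  \fill (0.7,1.2) circle (1.6pt) node[above] {$Q$};
  \node at (0,0.6) {$W_\ve$};
  \node at (-2.5,0.35) {$\Gamma^+$};
  \node at (2.55,0.35) {$\Gamma^-$};
 \end{scope}
 \begin{scope}[xshift=7cm]
  \fill[gray!12] (-3,1.2)--(-1.3,0)--(1.3,0)--(3,1.2)--cycle;
  \draw[thick] (0,0)--(-1.3,0)--(-3,1.2)--(3,1.2);
  \draw[thick,dashed] (0,0)--(1.3,0)--(3,1.2);
  \fill (0,0) circle (1.6pt) node[below] {$O$};
  \fill (3,1.2) circle (1.6pt) node[above] {$Q$};
  \node at (0,0.6) {$W_\ve$};
  \node at (-2.5,0.35) {$\Gamma^+$};
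  \node at (2.55,0.35) {$\Gamma^-$};
 \end{scope}
\end{tikzpicture}
\caption{A sketch of $W_\ve$ when $u_1$ comes from a helicoid (left) and from a
pitchfork (right). The function $g_\ve$ is $+\infty$ on the solid arc and
$-\infty$ on the dashed arc.}
\label{fig:cap}
\end{figure}

\subsection{Nodal domains}\label{sec:nodal}

A \emph{nodal domain} is a connected component of
$\{p\in W_\ve:g_\ve(p)\ne0\}$. It is positive or negative according to the sign
of $g_\ve$ on it. We say that it \emph{reaches} a point of $\partial W_\ve$ if
that point lies in its closure. The next lemma adapts the boundary analysis of
\cite[Proposition 4.2]{HMW22a}.

\begin{lemma}\label{lem:two}
Exactly one positive nodal domain $V^+$ and exactly one negative nodal domain
$V^-$ reach $\partial W_\ve$.
\end{lemma}

\begin{proof}
By (c), each point of $\Gamma^\pm$ has a neighborhood that meets $W_\ve$ in a
connected set on which $\pm g_\ve>0$. Since $\Gamma^\pm$ is connected, a single
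nodal domain $V^\pm$ reaches all points of $\Gamma^\pm$, and no other nodal
domain reaches any of them. Both $V^+$ and $V^-$ reach $O$ and $Q$. We must
show that no other nodal domain does.

Near $O$ we have $g_\ve=g$. Let $M_2$ be the surface of $u_2$, and let
$P=(0,0,f(O))\in Z$. The function $F=z-f(x,y)$ is smooth on $M_2$ near $P$,
vanishes at $P$, and has derivative $1$ along $Z$. So $F$ can serve as the
tangential coordinate of a boundary chart. Hence $P$ has a small open
neighborhood $N$ in $M_2$ such that the two sets
$(N\setminus Z)\cap\{\pm F>0\}$ are connected. Their projections $N^\pm$ are
connected subsets of $\{\pm g_\ve>0\}$.

Let $U$ be a nodal domain that reaches $O$. Every small half-disk about $O$
meets $U$, and $g$ takes both signs on it. So there are points
$p\in\partial U\cap W_\ve$ arbitrarily close to $O$. At such a point $g(p)=0$,
so $(p,u_2(p))=(p,f(p))$, and this lies in $N$ when $p$ is close enough to $O$.
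Therefore $U$ meets $N^+$ or $N^-$, and then contains it. Thus at most two
nodal domains reach $O$, and they are $V^+$ and $V^-$.

If $b$ is finite, the same argument applies at $Q$ with the roles of $u_2$ and
$f$ exchanged. If $b=+\infty$, then $Q$ is the right corner. It lies on the top
edge of $f$, and $R_{-\ve}Q$ lies on the bottom right edge of $u_2$. Both edges
have boundary value $-\infty$, so Lemma \ref{lem:boundary}(i) gives
\[
 \partial_yg_\ve(p)=\bigl\langle Du_2(R_{-\ve}\,p),(\sin\ve,\cos\ve)\bigr\rangle
 -\partial_yf(p)>0
\]
for $p\in W_\ve$ near $Q$. On each vertical cross-section of $W_\ve$ near $Q$,
the function $g_\ve$ therefore increases from $-\infty$ to $+\infty$. The
negative part of the cross-section ends on $\Gamma^-$ and so lies in $V^-$.
Likewise its positive part lies in $V^+$.
\end{proof}

The maximum principle may fail for $g_\ve$ in the bands $B$. The following
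weaker statement survives.

\begin{lemma}\label{lem:reach}
Let $q\in\Omega_d$ satisfy $|x(q)|<K$ and $g(q)\ne0$. For all sufficiently
small $\ve$, the nodal domain $U_\ve$ of $g_\ve$ that contains $q$ reaches
$\partial W_\ve$.
\end{lemma}

\begin{proof}
Suppose that $\overline{U_\ve}\subset W_\ve$ along a sequence $\ve\to0$. Then
$g_\ve=0$ on $\partial U_\ve$, so the maximum of $|g_\ve|$ over $U_\ve$ is
attained on a compact subset of $U_\ve$. Let $m_\ve$ be a maximum point with
the largest $x$-coordinate. Then $m_\ve\in B$, for otherwise $g_\ve$ would be
constant near $m_\ve$ by (b) and the maximum principle. After passing to a
subsequence, $m_\ve\to m\in B\cap\overline{\Omega_d}$.

Suppose that $y(m)=0$ or $y(m)=d$. Join $m_\ve$ to the bottom or to the top of
$W_\ve$, respectively, by a vertical segment. These segments shrink to $m$, and
so do their images under $p\mapsto R_{-\ve\chi(x)}\,p$. By the choice of $K$,
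one of $u_2$ and $f$ has an infinite limit at $m$, while the other is
continuous there. So for small $\ve$ the function $g_\ve$ has no zero on the
segment. Then $U_\ve$ reaches $\partial W_\ve$, a contradiction.

Hence $m\in\Omega_d$. By (a), $|g(m)|=\lim|g_\ve(m_\ve)|\ge|g(q)|>0$, and there
is a fixed disk about $m$ on which $g_\ve$ has no zero for small $\ve$. This
disk eventually contains $m_\ve$, so it lies in $U_\ve$, and
$|g_\ve|\le|g_\ve(m_\ve)|$ on it. Letting $\ve\to0$, we find that $g$ has a
local extremum at $m$. By the maximum principle $g$ is constant, which is
absurd since $g(p_0)=0\ne g(q)$.
\end{proof}

\subsection{The uniqueness theorem}

\begin{theorem}[Uniqueness of pitchforks and helicoids]\label{thm:main}
Any two fundamental pieces of the same width differ by a vertical translation.
Consequently, up to vertical translation, there is exactly one pitchfork of
each width $w\ge\pi$ and exactly one helicoid of each width $w<\pi$.
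\end{theorem}

\begin{proof}
Suppose that $u_1-u_2$ is not constant, and take $g$, $p_0$, and $K$ as above.
We have $g(p_0)=0$ and $Dg(p_0)=0$, and $D^2g(p_0)$ is indefinite. Along its
eigendirections, choose short closed segments
$I^+,I^-\subset\Omega_d\cap\{|x|<K\}$ centered at $p_0$ such that $\pm g>0$ on
$I^\pm\setminus\{p_0\}$. Fix $\ve$ so small that Lemma \ref{lem:reach} applies
to their four endpoints.

By Lemma \ref{lem:two}, both endpoints of $I^\pm$ lie in $V^\pm$. Joining them
by a polygonal path in $V^\pm$ completes $I^\pm$ to a closed polygonal curve
$C^\pm$. Away from $p_0$ we have $g_\ve>0$ on $C^+$ and $g_\ve<0$ on $C^-$. So
the two curves meet exactly once, at $p_0$, and they cross transversally there.
This is impossible, because two closed curves in the plane have even
intersection number.

The second assertion follows from the first and from the existence results
quoted after Definition \ref{def:piece}, since a fundamental piece determines
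the complete surface. This proves Conjecture \ref{conj}.
\end{proof}

\section{Applications}

The consequences of uniqueness for limits of tridents, for rescaled limits of
helicoids, and for translators of entropy $3$ in a slab are described in
\cite[\S3]{MST23}, and we do not repeat them. We note only that the proof of
Theorem \ref{thm:main} never assumed the two pieces to be of the same type. It
therefore shows that the nonexistence statements in
\cite[Theorems 11.1 and 12.1]{HMW22a} follow from the existence statements.

\begin{corollary}
The width $w$ determines $\hat x$. In particular, there is no pitchfork of
width $w<\pi$ and no helicoid of width $w\ge\pi$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, every fundamental piece of width $w$ has the same
boundary values as the one constructed in \cite{HMW22a}.
\end{proof}

\end{document}
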